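\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Et}{E_{\mathrm{tot}}}
\newcommand{\Ft}{F_{\mathrm{tot}}}
\newcommand{\St}{S_{\mathrm{tot}}}
\newcommand{\Ej}{E_j^{\mathrm{tot}}}
\newcommand{\Sa}{S_a^{\mathrm{tot}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Enzymatic reaction systems in enzyme excess]{Enzymatic reaction systems in enzyme excess:\\ global stability for all rate constants}
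\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate constants of a biochemical network are rarely known, whereas the total amounts of its proteins can be measured. We show that the total amounts alone can determine the long-term dynamics. Consider any mass-action network in which enzymes interconvert the forms of their substrates, by arbitrary mechanisms. If each enzyme exceeds its substrates by an explicit factor, then for all rate constants there is a unique steady state, and it attracts every trajectory exponentially fast. For a fixed number of enzymes the factor has order $m^{3/2}$, where $m$ bounds the number of forms of one substrate. The exponent $3/2$ is optimal, although order $m$ suffices for uniqueness. For sequential and distributive $n$-site phosphorylation, an excess linear in $n$ is necessary and sufficient. For this network we also determine exactly which total amounts allow multistationarity: those with $\St>\min(\Et,\Ft)$ or $(1-\St/\Et)(1-\St/\Ft)<(1-2/n)^2$.
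\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Mass-action models of cell signaling contain many rate constants, and most of them are unknown. This makes results that hold for all rate constants especially useful. P\'erez Mill\'an, Dickenstein, Shiu, and Conradi \cite{PDSC} obtained such results for systems with toric steady states, a class that contains multisite phosphorylation. They parametrized the positive steady states by monomials, and gave a sign criterion that decides whether \emph{some} rate constants and \emph{some} total amounts produce multistationarity. The criterion leaves two questions unanswered. Which total amounts allow multistationarity? And when the steady state is unique, do the trajectories converge to it?

We study these questions for \emph{enzymatic networks} (Definition~\ref{def:network}), a class modeled on the post-translational modification systems of Thomson and Gunawardena \cite{TG}. There may be any number of enzymes, substrates, sites, and intermediates, but the enzymes are not themselves modified. To each stoichiometric compatibility class we attach a number $L$, its \emph{load}, which is a weighted ratio of total substrate to total enzyme. Suppose that each substrate has at most $m$ forms, free or bound. Our main result (Theorem~\ref{thm:main}) states that if
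\[
L\,\sqrt{1+m/\pi^2}\;<\;1,
\]
then the class has a globally exponentially stable steady state \emph{for every choice of rate constants}. For a fixed number of enzymes, an enzyme excess of order $m^{3/2}$ is therefore enough, and this order cannot be lowered (Theorem~\ref{thm:optimal}). A variant applies to arbitrary total amounts: oscillation, chaos, and multistationarity all require a minimal degree of enzyme saturation, which depends only on the size of the network (Theorem~\ref{thm:saturation}).

Our main application is the sequential and distributive $n$-site phosphorylation system. It is globally stable for all rate constants once the kinase and the phosphatase both exceed the substrate by the factor $2.02\,n+1$ (Theorem~\ref{thm:nsite}). We also find, for every $n$, the exact set of total amounts for which it can be multistationary (Theorem~\ref{thm:multi}). As $n\to\infty$, the two results determine the critical load for global stability up to a factor of about four. We do not close this gap.

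Convergence for all rate constants was known for the $1$-site system, by Angeli and Sontag \cite{AS}, and for processive systems, by Conradi and Shiu \cite{CS15} and Eithun and Shiu \cite{ES}. Those networks are globally stable for all total amounts. Distributive networks are not: they can have arbitrarily many stable steady states \cite{FRW}. They are not weakly reversible either, so the theory of complex balancing does not apply. For two sites, Wang and Sontag \cite{WS2} proved generic convergence in a singular limit that depends on the rate constants, and Vassena \cite{Vas} recently excluded Hopf bifurcations; see \cite{CS18} for a survey. We know of no earlier convergence theorem for a distributive system with $n\ge2$ that holds for all rate constants. Concerning total amounts, Bihan, Dickenstein, and Giaroli \cite{BDG} showed that multistationarity is possible when the substrate exceeds one of the enzymes. Conradi, Iosif, and Kahle \cite{CIK} proved the converse for $n=2$, up to boundary cases. Theorem~\ref{thm:multi} settles those cases and shows that the converse fails for every $n\ge3$.

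Our proof of stability is a small-gain argument in the sense of Zames \cite{Zames}. Its key ingredient is a bound on the frequency response of a Markov chain that does not depend on the rates. At frequency zero this is the infinitesimal form of O'Cinneide's entrywise perturbation bound \cite{OC93}. At other frequencies we adapt the invariant polygon method of Dmitriev and Dynkin \cite{DD}, which O'Cinneide \cite{OC91} applied to absorption times.

Section~\ref{sec:networks} sets up enzymatic systems. Section~\ref{sec:stability} contains the general stability theorems and the example showing that they are optimal. Section~\ref{sec:nsite} treats the stability of the $n$-site system, and Section~\ref{sec:multi} its multistationarity.

\section{Enzymatic reaction networks}\label{sec:networks}

Here we define the networks under study, the load of a compatibility class, and the transforms of return times that are used in the proofs.

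\subsection{Enzymatic systems}

\begin{definition}\label{def:network}
An \emph{enzymatic network} has \emph{enzymes} $E_1,\dots,E_q$ and finitely many \emph{substrate species} $X_i$, $i\in V$. For each $j$, a subset $B_j\subseteq V$ lists the substrate species that carry one molecule of $E_j$. Every reaction has one of the forms
\[
X_i\to X_l,\qquad X_i+E_j\to X_l,\qquad X_i\to X_l+E_j,\qquad X_i+E_j\to X_l+E_j,
\]
with $i\ne l$, and preserves the number of molecules of each enzyme, free or carried. The \emph{substrate graph} has vertex set $V$ and an edge $i\to l$ for each reaction. We require that its connected components $V_1,\dots,V_p$ be strongly connected and have at least two vertices, and we put $m:=\max_a|V_a|$.
\end{definition}

Each component consists of the forms of one substrate. Strong connectivity means that every modification can be undone.

Let $x=(x_i)_{i\in V}$ be the row vector of substrate concentrations, and let $e_j$ be the concentration of free $E_j$. The amount of bound $E_j$ is $c_j:=\sum_{i\in B_j}x_i$. For positive rate constants $\kappa_r$, mass-action kinetics gives
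\begin{equation}\label{eq:ode}
\dot x=x\,Q(e),\qquad \dot e_j=-\dot c_j .
\end{equation}
The matrix $Q(e)$ has zero row sums. A reaction $r$ with edge $i\to l$ contributes $\kappa_re_j$ to $Q(e)_{il}$ if its educt is $X_i+E_j$, and $\kappa_r$ if its educt is $X_i$. The stoichiometric compatibility classes, or \emph{classes} for short, are the compact sets of nonnegative $(x,e)$ given by
\begin{equation}\label{eq:totals}
\sum_{i\in V_a}x_i=\Sa\quad(1\le a\le p),\qquad e_j+c_j=\Ej\quad(1\le j\le q).
\end{equation}
All total amounts are assumed positive. Within a class, $x$ determines $e$.

\begin{definition}\label{def:load}
Let $T_j$ be the sum of the $\Sa$ over the components $V_a$ that meet $B_j$. Let $b_{aj}$ be the number of $i\in V_a$ such that $X_i+E_j$ is an educt. If $\Ej>T_j$ for all $j$, the \emph{load} of the class is
\[
L:=\max_{1\le a\le p}\ \sum_{j=1}^q b_{aj}\,\frac{T_j}{\Ej-T_j}.
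\]
Otherwise we put $L:=\infty$.
\end{definition}

\begin{example}\label{ex:cycle}
The futile cycle
\[
S+E\rightleftarrows C\to S'+E,\qquad S'+F\rightleftarrows D\to S+F
\]
is an enzymatic network with one component $\{S,C,S',D\}$. Each enzyme occurs in one educt. Hence $L=\St/(\Et-\St)+\St/(\Ft-\St)$ when $\Et,\Ft>\St$.
\end{example}

\subsection{Steady states}

\begin{definition}
For given rate constants, a class is \emph{globally stable} if it contains a steady state $(x^*,e^*)$ and there are $C,\gamma>0$ such that
\[
|x(t)-x^*|\le C\ee^{-\gamma t}|x(0)-x^*|\qquad(t\ge0)
\]
for every trajectory in the class, including those that start on its boundary.
\end{definition}

For $e>0$, the matrix $Q(e)$ is irreducible on each component. So there is a unique vector $x(e)$ with $x(e)Q(e)=0$ and with the prescribed substrate totals. It is positive and depends continuously on $e$.

\begin{lemma}\label{lem:exist}
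A class with finite load contains a steady state, and all its steady states are positive.
\end{lemma}

\begin{proof}
On the class we have $0\le c_j\le T_j$, so $e>0$. Hence a steady state has $x=x(e)>0$. The continuous map $e\mapsto(\Ej-c_j(x(e)))_j$ sends the box $\prod_j[\Ej-T_j,\Ej]$ to itself. By Brouwer's theorem it has a fixed point, which gives a steady state.
\end{proof}

\subsection{Return times}\label{sec:return}

Fix a positive steady state $(x^*,e^*)$ and put $Q:=Q(e^*)$. This matrix generates the Markov chain followed by one substrate molecule. Let $J_r$ be the flux of the reaction $r$ at the steady state, and let $J_{lk}:=x_l^*Q_{lk}$ for $l\neq k$.

Fix $i\in V_a$, and let $Q^{(i)}$ be the principal submatrix of $Q$ on $V_a\setminus\{i\}$. By irreducibility, the nonnegative matrix $\exp(tQ^{(i)})$ decays exponentially. So for $\re\lambda\ge0$ we may define
\begin{equation}\label{eq:resolvent}
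R(\lambda):=(\lambda-Q^{(i)})^{-1}=\int_0^\infty\ee^{-\lambda t}\exp(tQ^{(i)})\,dt,
\qquad\text{and}\qquad |R(\lambda)_{lk}|\le R(0)_{lk}.
\end{equation}
The column $(Q_{li})_{l\ne i}$ equals $-Q^{(i)}\one$. The vector $\chi^{(i)}(\lambda):=-R(\lambda)Q^{(i)}\one$ lists the Laplace transforms of the times needed to reach $i$. It satisfies
\begin{equation}\label{eq:chi1}
|\chi^{(i)}_l(\lambda)|\le1,\qquad \one-\chi^{(i)}(\lambda)=\lambda R(\lambda)\one .
\end{equation}
With the convention $\chi^{(i)}_i=1$, it is the unique solution of
\begin{equation}\label{eq:chi2}
\Big(\lambda x_l^*+\sum_{k\ne l}J_{lk}\Big)\chi_l=\sum_{k\ne l}J_{lk}\chi_k
\qquad(l\in V_a\setminus\{i\}).
\end{equation}

\section{Sufficient conditions for global stability}\label{sec:stability}

We begin with a stability criterion, Theorem~\ref{thm:criterion}, that rests on two conditions. The first concerns return times, and the second concerns total amounts. We then show that the first condition always holds, which yields Theorem~\ref{thm:main}.

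For $0\le\theta<\pi/2$, consider the convex cone
\[
\Gamma_\theta:=\{\rho\,\ee^{\ii\psi}\ :\ \rho\ge0,\ -\theta\le\psi\le\pi/2\}.
\]
If $\alpha,\beta\in\Gamma_\theta$, then $|\alpha+\beta|^2\ge|\alpha|^2+|\beta|^2-2|\alpha||\beta|\sin\theta$. Completing the square gives
\begin{equation}\label{eq:cone}
|\alpha+\beta|\ge\cos\theta\cdot\max(|\alpha|,|\beta|).
\end{equation}
We will also use the convex set $\Omega_\theta:=\{z: 1-z\in\Gamma_\theta\}$. It contains the closed lower half of the unit disc, and it contains the disc $|z|\le\sin\theta$.

\begin{condition}\label{cond:sector}
An enzymatic system satisfies Condition~\ref{cond:sector} with angle $\theta$ if the following holds at every positive steady state. Whenever $X_i+E_j$ is an educt and $i\to l$ is any edge of the substrate graph leaving $i$, we have $\chi^{(i)}_l(\ii\omega)\in\Omega_\theta$ for all $\omega>0$.
\end{condition}

This condition controls the response of the substrate to a change in the reactions of one educt. Let $W\subset\R^V$ be the space of row vectors whose entries sum to zero on each component. It is invariant under right multiplication by $Q$. By the Perron--Frobenius theorem, the eigenvalues of $Q$ on $W$ have negative real parts. For an educt $X_i+E_j$, define
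\[
g_{ij}:=\sum_r J_r(\delta_{l(r)}-\delta_i)\in W .
\]
The sum runs over the reactions $r$ with this educt, $i\to l(r)$ is the edge of $r$, and the $\delta_l$ are the standard basis vectors.

\begin{lemma}\label{lem:response}
Let $i\in V_a$ and $\omega\in\R$, and let $y$ be the solution of $y(\ii\omega-Q)=g_{ij}$ in the complexification of $W$. Then $y$ vanishes outside $V_a$. If $\omega=0$, then $|y_l|\le x_l^*$ for all $l$. Under Condition~\ref{cond:sector}, $|y_l|\le x_l^*/\cos\theta$ for all $l$ and all $\omega$.
\end{lemma}

\begin{proof}
The first claim holds because $Q$ is block diagonal. By complex conjugation we may assume $\omega\ge0$. Put $\lambda=\ii\omega$ and $v=y_i/x_i^*$. Let $\nu=\sum J_r\delta_{l(r)}$, summed over the reactions with educt $X_i+E_j$. Let $\nu'$ be the same sum over the other reactions that leave $i$. On the coordinates in $V_a\setminus\{i\}$, the equations $y(\lambda-Q)=g_{ij}$ and $x^*Q=0$ give
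\[
y=\big((1+v)\nu+v\nu'\big)R(\lambda),\qquad x^*=(\nu+\nu')R(0).
\]
By \eqref{eq:resolvent}, we get $|y_l|\le\max(|v|,|1+v|)\,x_l^*$ for all $l\in V_a$.

The entries of $y$ sum to zero. Therefore
\[
(1+v)\alpha+v\beta=0,\qquad\text{where }\ \alpha=\nu R(\lambda)\one,\quad \beta=x_i^*+\nu'R(\lambda)\one .
\]
If $\omega=0$, then $\alpha,\beta>0$, so $-1<v<0$. If $\omega>0$, then \eqref{eq:chi1} and Condition~\ref{cond:sector} show that $\lambda\alpha$ and $\lambda\nu'R(\lambda)\one$ lie in $\Gamma_\theta$. So does $\lambda x_i^*\ne0$. By \eqref{eq:cone}, $\lambda\beta$ is a nonzero element of $\Gamma_\theta$, and
\[
|\alpha+\beta|\ge\cos\theta\cdot\max(|\alpha|,|\beta|)>0 .
\]
Hence $v=-\alpha/(\alpha+\beta)$ and $1+v=\beta/(\alpha+\beta)$ both have modulus at most $1/\cos\theta$.
\end{proof}

\begin{condition}\label{cond:load}
A class satisfies Condition~\ref{cond:load} with angle $\theta$ if $L<\cos\theta$.
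\end{condition}

\begin{theorem}[Stability criterion]\label{thm:criterion}
If an enzymatic system satisfies Condition~\ref{cond:sector}, and a class satisfies Condition~\ref{cond:load} with the same angle, then the class is globally stable.
\end{theorem}

\begin{proof}
Take a positive steady state $(x^*,e^*)$ from Lemma~\ref{lem:exist}, and any trajectory in the class. Put
\[
y=x-x^*,\qquad u_i=y_i/x_i^*,\qquad \eta_j=e_j/e_j^*-1,\qquad w_{ij}=\eta_j(1+u_i).
\]
A reaction with educt $X_i$ has flux $J_r(1+u_i)$. A reaction with educt $X_i+E_j$ has flux $J_r(1+u_i+w_{ij})$. Thus \eqref{eq:ode} becomes, exactly,
\begin{equation}\label{eq:exact}
\dot y=yQ+\sum_{(i,j)}w_{ij}\,g_{ij},
\end{equation}
where the sum runs over the educts $X_i+E_j$. For $l\in V_a$, variation of constants gives
\[
u_l(t)=\frac{(y(0)\ee^{tQ})_l}{x_l^*}+\sum_{(i,j):\,i\in V_a}\int_0^t h_{ijl}(t-t')\,w_{ij}(t')\,dt',
\qquad h_{ijl}(t):=\frac{(g_{ij}\ee^{tQ})_l}{x_l^*}.
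\]
Each kernel $h_{ijl}$, extended by zero to $t<0$, decays exponentially. By Lemma~\ref{lem:response}, its Fourier transform has modulus at most $1/\cos\theta$.

Fix $\tau>0$. Let $\|\cdot\|$ be the norm of $L^2(0,\tau)$, and put $U:=\max_l\|u_l\|<\infty$. Apply Plancherel's theorem to the functions $w_{ij}$, set to zero outside $(0,\tau)$. This gives
\begin{equation}\label{eq:gain}
U\le C_0|y(0)|+\frac1{\cos\theta}\max_a\sum_{(i,j):\,i\in V_a}\|w_{ij}\|,
\end{equation}
where $C_0$ depends neither on $\tau$ nor on the trajectory.

Next we bound $\|w_{ij}\|$. Let $B_j'$ be the complement of $B_j$ in the union of the components that meet $B_j$. The conservation laws give
\[
e_j^*\eta_j=c_j^*-c_j=-\sum_{l\in B_j}x_l^*u_l=\sum_{l\in B_j'}x_l^*u_l .
\]
Together with $0\le c_j\le T_j$, these identities imply
\[
e_j^*\|\eta_j\|\le\min(c_j^*,T_j-c_j^*)\,U,\qquad
e_j^*\sup_t|\eta_j(t)|\le\max(c_j^*,T_j-c_j^*).
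\]
Since $e_j^*\ge\Ej-T_j$, we obtain
\begin{equation}\label{eq:w}
\|w_{ij}\|\le\|\eta_j\|+\sup_t|\eta_j(t)|\,\|u_i\|\le\frac{T_j}{\Ej-T_j}\,U .
\end{equation}
So \eqref{eq:gain} yields $U\le C_0|y(0)|+(L/\cos\theta)\,U$, where $L/\cos\theta<1$. Letting $\tau\to\infty$, we find a constant $C_1$ such that $\int_0^\infty|y|^2\,dt\le C_1|y(0)|^2$ for all trajectories in the class.

Exponential decay follows by a standard argument. The vector field is Lipschitz on the compact class, so $|\dot y|\le C_2|y|$, and hence $|y(t+t')|\ge\ee^{-C_2t'}|y(t)|$. The function $I(t):=\int_t^\infty|y|^2$ therefore satisfies
\[
\frac{|y(t)|^2}{2C_2}\le I(t)\le C_1|y(t)|^2,\qquad \dot I=-|y|^2\le-\frac{I}{C_1}.
\]
We conclude that $|y(t)|^2\le2C_1C_2\,\ee^{-t/C_1}|y(0)|^2$.
\end{proof}

\subsection{Conditions that involve no rate constants}

\begin{lemma}\label{lem:polygon}
Every enzymatic system satisfies Condition~\ref{cond:sector} with the angle given by $\sin\theta=\exp(-\pi^2/(2m))$. For this angle, $1/\cos\theta\le\sqrt{1+m/\pi^2}$.
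\end{lemma}

\begin{proof}
Fix $i\in V_a$ and $\omega>0$. Let $\Pi$ be the convex hull of $0$ and the numbers $\chi_l=\chi_l^{(i)}(\ii\omega)$, $l\in V_a$. It lies in the closed unit disc and has $\chi_i=1$ as a vertex. Since $\Omega_\theta$ is convex, it suffices to show that every vertex $v$ with $\im v>0$ satisfies $|v|\le\sin\theta$.

First let $v\notin\{0,1\}$ be any vertex. Then $v=\chi_l$ for some $l\ne i$, and \eqref{eq:chi2} shows that $v(1+\ii t)\in\Pi$ for some $t>0$. In particular, $\Pi$ is two-dimensional. Write the next vertex in counterclockwise order as $v'=v(1+\zeta)$, with $\zeta\ne0$. Every $z\in\Pi$ satisfies
\[
\im\frac{z-v}{v'-v}\ge0 .
\]
The choice $z=0$ gives $\im\zeta\ge0$, and the choice $z=v(1+\ii t)$ gives $\re\zeta\ge0$. So $\psi:=\arg(v'/v)$ lies in $[0,\pi/2)$, and
\[
|v|<|v'|,\qquad |v|\le|v'|\cos\psi .
\]

Now start at a vertex $v$ with $\im v>0$ and walk counterclockwise. The moduli increase strictly, so the walk avoids $0$ and reaches $1$ after $k<m$ steps. Let $\psi_1,\dots,\psi_k$ be the angles of these steps. We have $0<\arg v<\pi$, and $\arg v+\sum\psi_\ell$ is a multiple of $2\pi$. Hence $\sum\psi_\ell>\pi$. The inequality $\cos\psi\le\exp(-\psi^2/2)$ and Cauchy--Schwarz give
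\[
|v|\le\prod_{\ell=1}^k\cos\psi_\ell\le\exp\Big(-\frac12\sum_{\ell=1}^k\psi_\ell^2\Big)\le\exp\Big(-\frac{\pi^2}{2m}\Big).
\]
Finally, $\cos^{-2}\theta=1+1/(\ee^{\pi^2/m}-1)\le1+m/\pi^2$.
\end{proof}

\begin{theorem}[Global stability in enzyme excess]\label{thm:main}
Consider an enzymatic network and a class with load $L$.
\begin{enumerate}
\item If $L<1$, then for all rate constants the class contains exactly one steady state.
\item If $L\sqrt{1+m/\pi^2}<1$, then for all rate constants the class is globally stable.
\end{enumerate}
In particular, the class is globally stable for all rate constants if $\Ej\ge2q\,m^{3/2}\,T_j$ for every $j$.
\end{theorem}

\begin{proof}
Part (2) follows from Lemma~\ref{lem:polygon} and Theorem~\ref{thm:criterion}.

For part (1), existence is Lemma~\ref{lem:exist}. Let $x^*$ and $x$ be two steady states, and put $U=\max_l|u_l|$. Equation \eqref{eq:exact} reads $y(-Q)=\sum w_{ij}g_{ij}$. The estimate \eqref{eq:w} holds for constant functions. The case $\omega=0$ of Lemma~\ref{lem:response} now gives $U\le LU$, so $U=0$.

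For the last statement, use $b_{aj}\le m$ to get $L\le qm/(2qm^{3/2}-1)\le m^{-1/2}$. Since $1+m/\pi^2<m$ for $m\ge2$, part (2) applies.
\end{proof}

\begin{remark}
The factor $2qm^{3/2}$ does not depend on how many substrates compete for the enzymes. Nor does it depend on the mechanisms, which may be distributive or processive, ordered or unordered, with or without product inhibition. The steady states need not be toric. The constants $C$ and $\gamma$ in the convergence estimate do depend on the rate constants.
\end{remark}

\subsection{More general sufficient conditions}

An excess of enzyme keeps the bound fraction of each enzyme small. The next result assumes only this, and only along one trajectory. It therefore applies to all total amounts.

\begin{theorem}[Complex dynamics requires saturation]\label{thm:saturation}
Let an enzymatic system satisfy Condition~\ref{cond:sector} with angle $\theta$, for instance the angle of Lemma~\ref{lem:polygon}. Let $\sigma_1,\dots,\sigma_q\ge0$ satisfy
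\[
2\max_a\sum_jb_{aj}\sigma_j<\cos\theta .
\]
Fix any class. Then all trajectories in the class that satisfy $c_j(t)\le\sigma_je_j(t)$, for all $j$ and all large $t$, converge to one and the same steady state.
\end{theorem}

\begin{proof}
Put $\bar c_j:=\sigma_j\Ej/(1+\sigma_j)$. The hypothesis on a trajectory says that $c_j\le\bar c_j$ for large $t$. From then on, the trajectory solves the modified system
\[
\dot x=xQ(e),\qquad e_j=\Ej-\min(c_j,\bar c_j).
\]
By the fixed point argument of Lemma~\ref{lem:exist}, the modified system has a positive steady state $(x^*,e^*)$ with the given substrate totals. Since $x^*Q(e^*)=0$, this point is a steady state of \eqref{eq:ode}, possibly with other enzyme totals. So Condition~\ref{cond:sector} applies to it, and \eqref{eq:exact} and \eqref{eq:gain} hold for the modified system.

If $B_j=\emptyset$, then $\eta_j=0$. Otherwise, the two cases $c_j^*\le\bar c_j$ and $c_j^*>\bar c_j$ both give
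\[
|\min(c_j,\bar c_j)-\min(c_j^*,\bar c_j)|\le\bar c_j\min\big(1,\,|c_j/c_j^*-1|\big).
\]
Here $c_j/c_j^*-1$ is a convex combination of the $u_l$, and $\bar c_j/e_j^*\le\sigma_j$. Thus $\sup_t|\eta_j|\le\sigma_j$ and $\|\eta_j\|\le\sigma_jU$, so $\|w_{ij}\|\le2\sigma_jU$. With this bound in place of \eqref{eq:w}, the proof of Theorem~\ref{thm:criterion} shows that every solution of the modified system with the given substrate totals converges to $x^*$. The limit of a trajectory of \eqref{eq:ode} is a steady state in its class.
\end{proof}

\subsection{The exponent $3/2$ is optimal}

The two thresholds in Theorem~\ref{thm:main} differ by a factor of order $\sqrt m$. This factor cannot be removed.

\begin{theorem}\label{thm:optimal}
There is a constant $\varepsilon>0$ such that, for every large $N$, there is an enzymatic system with one enzyme, one component, and $m=3N+2$ with the following property. Some class with $\Et\ge\varepsilon\,m^{3/2}\St$ contains exactly one steady state, and this steady state is linearly unstable.
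\end{theorem}

\begin{proof}
The network combines a proofreading chain \cite{Hop}, which amplifies changes in the enzyme, with a long cycle, which acts as a clock. The substrate species are $P_0,\dots,P_{N+1}$, $C_1,\dots,C_N$, and $Y_1,\dots,Y_N$. The $C_i$ carry the enzyme $E$. For parameters $k,\mu>0$, the reactions and rate constants are
\begin{gather*}
P_0\xrightarrow{2^Nk}P_1,\qquad
P_i\xrightarrow{1/\mu}P_{i+1},\qquad P_i+E\xrightarrow{1/\mu}P_0+E\qquad(1\le i\le N),\\
P_{N+1}+E\xrightarrow{1/\mu}C_1\xrightarrow{N}\cdots\xrightarrow{N}C_N\xrightarrow{N}Y_1+E,\qquad
Y_1\xrightarrow{N}\cdots\xrightarrow{N}Y_N\xrightarrow{N}P_0 .
\end{gather*}
For each $J>0$ there is a steady state with $e=1$ and
\[
[P_0]=\frac Jk,\quad [P_{N+1}]=\mu J,\quad [P_i]=2^{N-i}\mu J,\quad [C_i]=[Y_i]=\frac JN\qquad(1\le i\le N).
\]
Its total amounts are $\Et=1+J$ and $\St=J(2+1/k+2^N\mu)$.

We look for an eigenvector of the linearization, tangent to the class, with eigenvalue $\lambda$ in the right half-plane. Let $u_i$ and $\eta$ be the relative perturbations of $[P_i]$ and $e$. The equations for $P_1,\dots,P_{N+1}$ are
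\begin{equation}\label{eq:lin1}
(\mu\lambda+2)u_i=2u_{i-1}-\eta\quad(1\le i\le N),\qquad(\mu\lambda+1)u_{N+1}=u_N-\eta .
\end{equation}
Put $v=u_{N+1}+\eta$ and $z=(1+\lambda/N)^{-N}$. The equations for $C_1,\dots,C_N,Y_1,\dots,Y_N$ say that the $i$-th species in this list has relative perturbation $v(1+\lambda/N)^{-i}$. The equations for $E$ and $P_0$ then follow from the two conservation laws, which read
\begin{equation}\label{eq:lin2}
\eta+Jv\,\frac{1-z}{\lambda}=0,\qquad
\frac{u_0}{k}+\mu\Big(u_{N+1}+\sum_{i=1}^N2^{N-i}u_i\Big)+v\,\frac{1-z^2}{\lambda}=0 .
\end{equation}
Equations \eqref{eq:lin1} and \eqref{eq:lin2} form a square linear system in $u_0,\dots,u_{N+1},\eta$. Its determinant is polynomial in $\mu$ and holomorphic for $\re\lambda>0$. At $\mu=0$, equations \eqref{eq:lin1} give $v=u_0-N\eta/2$. So at $\mu=0$ the determinant vanishes exactly when
\begin{equation}\label{eq:char}
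\frac{\lambda}{1-z}+k(1+z)=\frac{NJ}2 .
\end{equation}

We prescribe $\lambda$ and solve \eqref{eq:char} for $k$ and $J$. Let $\vartheta=N^{-1/2}$ and $\lambda=\vartheta^2+\ii(\pi-\vartheta)$. Then $z=\exp(-\lambda+O(\vartheta^2))=-1-\ii\vartheta+O(\vartheta^2)$. Consequently
\[
1+z=-\ii\vartheta+O(\vartheta^2),\qquad
\im\frac{\lambda}{1-z}=\frac\pi2+O(\vartheta),\qquad
\re\frac{\lambda}{1-z}=\frac{\pi\vartheta}4+O(\vartheta^2).
\]
The imaginary part of \eqref{eq:char} gives $k=(1+O(\vartheta))\,\pi/(2\vartheta)>0$. Since $|z|<1$, we have $\re(1+z)>0$. So the real part of \eqref{eq:char} gives $0<NJ/2=O(\vartheta)$, that is, $0<J=O(N^{-3/2})$.

Fix these $k$ and $J$. Equation \eqref{eq:char} fails for large real $\lambda$, so its roots are isolated. By Hurwitz's theorem, the determinant still has a zero with $\re\lambda>0$ for all small $\mu>0$. The steady state is then linearly unstable. For large $N$ and small $\mu$ we have $\St\le3J$ and $\Et>1$. Hence $\Et/\St\ge\varepsilon m^{3/2}$ with an absolute constant $\varepsilon>0$. The load is $(N+1)\St/(\Et-\St)=O(N^{-1/2})$, so the steady state is unique by Theorem~\ref{thm:main}(1).
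\end{proof}

By the center-stable manifold theorem, almost no trajectory in these classes converges. Yet the ratio of bound to free enzyme is $O(m^{-3/2})$ throughout the class. So the order of the threshold in Theorem~\ref{thm:saturation} is optimal as well.

\section{The $n$-site phosphorylation system is globally stable in linear excess}\label{sec:nsite}

The instability in Theorem~\ref{thm:optimal} is caused by a long cycle. The substrate graph of the $n$-site system has only short cycles, and for it the factor $\sqrt m$ disappears.

\subsection{The $n$-site phosphorylation system}

The network consists of $n$ futile cycles that share a kinase $E$ and a phosphatase $F$:
\begin{equation}\label{eq:nsite}
S_i+E\rightleftarrows C_i\to S_{i+1}+E,\qquad
S_{i+1}+F\rightleftarrows D_{i+1}\to S_i+F\qquad(0\le i\le n-1).
\end{equation}
It has $6n$ rate constants and one component, with $m=3n+1$. A class is given by the total amounts $(\Et,\Ft,\St)$. Each enzyme occurs in $n$ educts. So for $\Et,\Ft>\St$ the load is
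\begin{equation}\label{eq:nload}
L=n\left(\frac{\St}{\Et-\St}+\frac{\St}{\Ft-\St}\right).
\end{equation}

\subsection{Results}

\begin{theorem}\label{thm:nsite}
If a class of the $n$-site system has load $L<\sqrt{63}/8=0.992\ldots$, then it is globally stable for all rate constants. In particular, this holds whenever
\[
\min(\Et,\Ft)\ge(2.02\,n+1)\,\St .
\]
\end{theorem}

Corollary~\ref{cor:gap} will show that $\sqrt{63}/8$ cannot be replaced by any constant larger than $4$.

\begin{example}[$2$-site system]
Suppose that $\Et,\Ft\ge5.04\,\St$. Then the dual futile cycle has no periodic orbit and no second steady state, whatever its twelve rate constants.

For arbitrary total amounts, let $c,d$ be the amounts of bound kinase and phosphatase, and let $e,f$ be the free amounts. Theorem~\ref{thm:saturation} and Proposition~\ref{prop:sector} below show that a trajectory that fails to converge must satisfy
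\[
\limsup_{t\to\infty}\frac ce+\limsup_{t\to\infty}\frac df\ \ge\ \frac{\sqrt{63}}{32}\ >\ 0.24 .
\]
\end{example}

\subsection{Proof of Theorem~\ref{thm:nsite}}

In this subsection $\sin\theta=1/8$, so that $\cos\theta=\sqrt{63}/8$. Call a complex number a \emph{lag} if it has the form $1/(1+\ii t)$ with $t\ge0$. Equivalently, it has the form $\ee^{-\ii\psi}\cos\psi$ with $0\le\psi<\pi/2$. Every lag lies in $\Omega_\theta$.

\begin{lemma}\label{lem:lags}
If $g,h$ are lags and $\zeta\in\Gamma_\theta$, then $gh/(1+\zeta)\in\Omega_\theta$.
\end{lemma}

\begin{proof}
Put $w=1/(1+\zeta)$ and $z=ghw$. Since $\re\zeta\ge0$, we have $|w|\le\cos(\arg w)\le1$. So $|z|\le1$, and we may assume $\im z>0$.

Suppose that $\im\zeta\ge0$. Then $g,h,w$ have arguments $-\psi_1,-\psi_2,-\psi_3$, with $0\le\psi_\ell<\pi/2$. Since $\im z>0$, we have $\sum\psi_\ell>\pi$. By concavity of $\log\cos$,
\[
|z|\le\cos\psi_1\cos\psi_2\cos\psi_3\le\cos^3(\pi/3)=1/8=\sin\theta .
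\]
Hence $z\in\Omega_\theta$.

Suppose that $\im\zeta<0$. Then $-\theta\le\arg\zeta\le\arg(1+\zeta)<0$. So $0<\arg w\le\theta$. Also $1-w=\zeta/(1+\zeta)$ has argument in $[-\theta,0]$, so $w\in\Omega_\theta$. Multiplication by $gh$ rotates clockwise by less than $\pi$. Therefore $0<\arg z\le\arg w$ and $|z|\le|w|$. A point $\rho\ee^{\ii\psi}$ of the upper half of the unit disc lies in $\Omega_\theta$ exactly when $\rho\sin(\psi+\theta)\le\sin\theta$. The left side increases with $\rho$ and with $\psi\in[0,\theta]$. Hence $z\in\Omega_\theta$.
\end{proof}

\begin{proposition}\label{prop:sector}
For all $n$ and all rate constants, the $n$-site system satisfies Condition~\ref{cond:sector} with $\sin\theta=1/8$.
\end{proposition}

\begin{proof}
The species that react with an enzyme are the $S_i$, and the edges leaving $S_i$ end at $C_i$ and $D_i$. The network is symmetric under reversing the order of the $S_i$ and exchanging the enzymes. So it suffices to show, for $\lambda=\ii\omega$ with $\omega>0$, that
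\[
\xi_i:=\chi^{(S_i)}_{C_i}(\lambda)\in\Omega_\theta\qquad(0\le i\le n-1).
\]
We use downward induction on $i$.

Write $C=C_i$, $S'=S_{i+1}$, $D=D_{i+1}$, and $\chi=\chi^{(S_i)}$. Let $J_C$, $J_D$, and $J_+$ be the steady state fluxes of the binding reactions that produce $C$, $D$, and $C_{i+1}$. For $i=n-1$, put $J_+=0$ and $\xi_n=1$. Let $a,b\in(0,1)$ be the fractions of $J_C$ and $J_D$ that continue through the catalytic step. Define the lags
\[
h=\frac{J_C}{J_C+\lambda x_C^*},\qquad g=\frac{J_D}{J_D+\lambda x_D^*}.
\]
Every path from $C_{i+1}$ to $S_i$ passes through $S'$. By the strong Markov property, or by uniqueness in \eqref{eq:chi2}, we get $\chi_{C_{i+1}}=\xi_{i+1}\chi_{S'}$ for $i<n-1$. So the equations \eqref{eq:chi2} at $C$, $D$, and $S'$ are
\begin{gather*}
\chi_C=h\big(1-a+a\chi_{S'}\big),\qquad \chi_D=g\big(b+(1-b)\chi_{S'}\big),\\
(\lambda x_{S'}^*+J_D+J_+)\chi_{S'}=J_D\chi_D+J_+\xi_{i+1}\chi_{S'} .
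\end{gather*}
Eliminating $\chi_D$ gives $\chi_{S'}=g/(1+\zeta)$, where
\[
bJ_D\,\zeta=\lambda x_{S'}^*+J_+(1-\xi_{i+1})+(1-b)J_D(1-g).
\]
All three terms on the right lie in $\Gamma_\theta$, the second one by induction. Hence $\zeta\in\Gamma_\theta$. By Lemma~\ref{lem:lags},
\[
\xi_i=\chi_C=(1-a)h+a\,\frac{gh}{1+\zeta}
\]
is a convex combination of two points of $\Omega_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsite}]
Combine Proposition~\ref{prop:sector} with Theorem~\ref{thm:criterion}. If $\Et,\Ft\ge(2.02\,n+1)\St$, then \eqref{eq:nload} gives $L\le2/2.02<\sqrt{63}/8$.
\end{proof}

\begin{remark}
The same proof works when the free forms are the vertices of a forest and each edge of the forest is a futile cycle, with any assignment of enzymes. The induction starts at the leaves, and $J_+(1-\xi_{i+1})$ becomes a sum over the other edges at $S'$. So for all such networks, $L<\sqrt{63}/8$ implies global stability.
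\end{remark}

\section{Multistationarity for prescribed total amounts}\label{sec:multi}

We now determine the classes of the $n$-site system that are multistationary for some rate constants. The monomial parametrization of the steady states reduces the question to the sign of one derivative (Proposition~\ref{prop:derivative}). We then maximize that derivative over the class. Throughout, $n\ge2$.

\subsection{A scalar equation for the steady states}

In this section $s_i,c_i,d_i,e,f$ denote the concentrations of $S_i,C_i,D_i,E,F$. We put $s=\sum s_i$, $c=\sum c_i$, and $d=\sum d_i$. The steady state equations say that each $C_i$ and each $D_{i+1}$ is produced as fast as it is consumed, and that the two catalytic fluxes of each futile cycle agree. Hence the positive steady states are the points
\begin{equation}\label{eq:param}
s_i=t\,p_i\,r^i,\qquad c_i=t\,e\,a_i\,r^i,\qquad d_{i+1}=t\,e\,b_i\,r^i,\qquad f=e/r,
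\end{equation}
with $t,e,r>0$. The positive constants $p_i,a_i,b_i$ depend only on the rate constants; see \cite[Theorem~4.3]{PDSC} and \cite{WS1}. Let $P,A,B$ be the polynomials in $r$ with these coefficients. Their degrees are $n$, $n-1$, and $n-1$.

Fix a class. The conservation laws for the kinase and the substrate become
\[
e=\frac{\Et}{1+tA(r)},\qquad tP(r)+\frac{\Et\,t\,(A(r)+B(r))}{1+tA(r)}=\St .
\]
The left side of the second equation increases from $0$ to $\infty$ in $t$, with positive derivative. So $t$ and $e$ are smooth positive functions of $r\ge0$. The positive steady states in the class correspond bijectively to the solutions $r>0$ of
\[
\Phi(r):=f+d=\frac er+t\,e\,B(r)=\Ft .
\]
We have $\Phi(r)\to\infty$ as $r\to0$. Since $e\le\Et$ and $t\le\St/P(r)$, we also have $\Phi(r)\to0$ as $r\to\infty$.

To a positive concentration vector we attach the mean indices
\[
\alpha=\frac1c\sum_{i=0}^{n-1}i\,c_i,\qquad\beta=\frac1d\sum_{i=0}^{n-1}i\,d_{i+1},\qquad\mu=\frac1s\sum_{i=0}^ni\,s_i .
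\]
They satisfy $0<\alpha,\beta<n-1$ and $0<\mu<n$.

\begin{proposition}\label{prop:derivative}
At a positive steady state in the class, $(e\St+cs)\,r\,\Phi'(r)=G$, where
\[
G:=cd(e+f+s)(\beta-\alpha)+cfs(\mu-\alpha)+des(\beta-\mu)-f(e\St+cs).
\]
\end{proposition}

\begin{proof}
Let $u$ and $\eta$ be the derivatives of $\log(te)$ and $\log e$ with respect to $\log r$. By \eqref{eq:param}, the derivatives of $c$, $d$, $s$, and $f$ with respect to $\log r$ are
\[
c(u+\alpha),\qquad d(u+\beta),\qquad s(u-\eta+\mu),\qquad f(\eta-1).
\]
Differentiating the two conservation laws gives
\[
e\eta+c(u+\alpha)=0,\qquad c(u+\alpha)+d(u+\beta)+s(u-\eta+\mu)=0 .
\]
With $M=e\St+cs$, the solution satisfies
\[
M\eta=cd(\beta-\alpha)+cs(\mu-\alpha),\qquad M(u+\beta)=c(e+s)(\beta-\alpha)+es(\beta-\mu).
\]
Substitute these into $r\Phi'=f(\eta-1)+d(u+\beta)$.
\end{proof}

\subsection{Main result on multistationarity}

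\begin{theorem}[Total amounts that allow multistationarity]\label{thm:multi}
Let $n\ge2$ and $\Et,\Ft,\St>0$. The following are equivalent.
\begin{enumerate}
\item For some rate constants, the class contains at least two positive steady states.
\item For some rate constants, the class contains at least three positive steady states.
\item Either $\St>\min(\Et,\Ft)$, or
\[
\left(1-\frac{\St}{\Et}\right)\left(1-\frac{\St}{\Ft}\right)<\left(1-\frac2n\right)^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof we write $E,F,S$ for the total amounts. Call $(c,d,s)$ \emph{admissible} if $c+d+s=S$ and the five numbers $c$, $d$, $s$, $e=E-c$, $f=F-d$ are positive.

\smallskip\noindent\emph{Step 1: elimination of the rate constants.}
The expression $G$ is affine in $(\alpha,\beta,\mu)$, strictly decreasing in $\alpha$, and strictly increasing in $\beta$. Its supremum over the open box $(0,n-1)^2\times(0,n)$ is therefore not attained. The supremum equals the larger of the values at $(0,n-1,n)$ and $(0,n-1,0)$, which are
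\begin{align*}
G_1&=(n-1)\,c\,\big(d(e+f+s)+fs\big)-e(fS+ds),\\
G_2&=(n-1)\,d\,\big(c(e+f+s)+es\big)-f(eS+cs).
\end{align*}
Exchanging $(c,e,E)$ with $(d,f,F)$ exchanges $G_1$ with $G_2$. We claim that (1) and (2) are both equivalent to
\begin{equation}\label{eq:star}
\max(G_1,G_2)>0\quad\text{for some admissible }(c,d,s).
\end{equation}

If \eqref{eq:star} fails, then $\Phi'<0$ at every solution of $\Phi=F$, for all rate constants. So there is only one solution.

If \eqref{eq:star} holds, choose $(\alpha,\beta,\mu)$ in the open box with $G>0$. Choose positive $c_i,d_i,s_i$ with the given sums and mean indices. Choose the rate constants so that, at this point, every binding reaction has flux $2$ and every other reaction has flux $1$. The point is then a steady state in the class, and $\Phi'>0$ there. The limits of $\Phi$ at $0$ and $\infty$ give two more solutions of $\Phi=F$. This proves the claim.

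\smallskip\noindent\emph{Step 2: the case $S>\min(E,F)$.}
By symmetry, assume $S>E$. Let $c\uparrow E$ and $d\downarrow0$. Then $G_1\to(n-1)EF(S-E)>0$, so \eqref{eq:star} holds.

\smallskip\noindent\emph{Step 3: reduction to $s=0$.}
From now on $S\le\min(E,F)$, so every positive triple with sum $S$ is admissible. For $0<c<S$, put $\bar d=S-c$. At $(c,\bar d,0)$, both $G_1$ and $G_2$ equal
\[
H(c):=(n-1)\,c\,\bar d\,(E+F-S)-S(E-c)(F-\bar d).
\]
If $H(c)>0$ for some $c$, then \eqref{eq:star} holds by continuity.

Conversely, suppose that $H\le0$ on $(0,S)$. Fix $c$, and hence $e=E-c>0$. Substituting $s=\bar d-d$ and $f=F-d$ gives, for $0\le d\le\bar d$,
\[
G_1=F\big((n-1)c\bar d-eS\big)+nce\,d-\big((n-1)c-e\big)d^2 .
\]
We can write
\[
H(c)=(F-\bar d)\big((n-1)c\bar d-eS\big)+(n-1)c\bar de,
\]
and $F-\bar d>0$. So $H(c)\le0$ forces $(n-1)c\bar d<eS$, that is, $(n-1)c-e<ec/\bar d$. It follows that
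\[
\frac{\partial G_1}{\partial d}\ge nce-2ce\,\frac d{\bar d}\ge0\qquad(0\le d\le\bar d).
\]
Thus $G_1\le H(c)\le0$. By symmetry, $G_2\le0$ as well. So \eqref{eq:star} holds if and only if $H$ takes a positive value on $(0,S)$.

\smallskip\noindent\emph{Step 4: the sign of $H$.}
Put $c=\phi S$ with $0<\phi<1$. Then
\[
(E-c)(F-\bar d)=(1-\phi)E(F-S)+\phi F(E-S)+\phi(1-\phi)S^2 ,
\]
and therefore
\[
\frac{H(c)}{S\phi(1-\phi)}=(n-1)S(E+F-S)-S^2-\frac{E(F-S)}{\phi}-\frac{F(E-S)}{1-\phi}.
\]
For $k,k'\ge0$, the infimum of $k/\phi+k'/(1-\phi)$ over $0<\phi<1$ is $(\sqrt k+\sqrt{k'})^2$. Put $X=\sqrt{EF}$ and $Y=\sqrt{(E-S)(F-S)}$. Then
\[
S(E+F-S)=X^2-Y^2,\qquad S^2+E(F-S)+F(E-S)=X^2+Y^2 .
\]
So the supremum of $H(c)/(S\phi(1-\phi))$ equals
\[
(n-1)(X^2-Y^2)-(X+Y)^2=(X+Y)\big((n-2)X-nY\big).
\]
This is positive exactly when $Y/X<1-2/n$, which is the inequality in (3).
\end{proof}

\begin{example}
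If $\Et=\Ft$, then multistationarity is possible exactly when $\St>2\Et/n$. With three sites, it can occur as soon as the substrate exceeds two thirds of each enzyme.
\end{example}

\begin{corollary}\label{cor:gap}
Let $n\ge3$, and consider a class of the $n$-site system with load $L$. If $L<\sqrt{63}/8$, the class is globally stable for all rate constants. If $L>4n(n-1)/(n-2)^2$, it is multistationary for some rate constants.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:nsite}. If $L=\infty$, then (3) of Theorem~\ref{thm:multi} holds because $n\ge3$. If $L$ is finite and exceeds the stated bound, then
\[
\frac{\Et}{\Et-\St}\cdot\frac{\Ft}{\Ft-\St}\ge1+\frac Ln>\frac{n^2}{(n-2)^2},
\]
so (3) holds again.
\end{proof}

\subsection{Connection to related results}

The sign criterion of \cite[Theorem~5.5]{PDSC} decides whether a network with toric steady states has at least one multistationary class. For the $n$-site network, Theorem~\ref{thm:multi} lists all such classes. The sufficiency of $\St>\min(\Et,\Ft)$ is due to Bihan, Dickenstein, and Giaroli \cite{BDG}. The necessity for $n=2$ is due to Conradi, Iosif, and Kahle \cite[Corollary~4.13]{CIK}. They left the boundary $\St=\min(\Et,\Ft)$ open and conjectured that it admits no multistationarity. Theorem~\ref{thm:multi} confirms this. The regions of multistationarity found in \cite{GRPD} for $n=3,4,5$ all satisfy $\St>\min(\Et,\Ft)$. Theorem~\ref{thm:multi} shows that, for every $n\ge3$, there are further regions in which both enzymes exceed the substrate.

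Two questions remain open. We do not know whether every class that violates condition (3) of Theorem~\ref{thm:multi} is globally stable for all rate constants. By Theorem~\ref{thm:optimal}, uniqueness for all rate constants does not imply stability in general enzymatic networks. Our results also do not decide whether the dual futile cycle has periodic orbits when its enzymes are saturated.

\end{document}
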